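\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{spt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Andrews' spt-function modulo $32760$]{A short proof of Garvan's congruences for\\ Andrews' spt-function modulo $32760$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan proved that the generating function of $\spt(n)$ is an eigenform of the
Hecke operator $T(\ell^2)$, for each prime $\ell\ge5$, modulo $72$ and modulo
those of $5$, $7$, $13$ that differ from $\ell$. We obtain all these moduli at
once from the single congruence
$q\,dj/dq\equiv(720-j)E_2\pmod{12\cdot32760}$.
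Apart from textbook facts on modular forms, we assume only Bringmann's
transformation law for the generating function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Andrews' function $\spt(n)$ \cite{An} counts the occurrences of the smallest
part over all partitions of $n$. We set $\spt(n)=0$ unless $n$ is a positive
integer. Write $z=x+iy$ with $y>0$ and $q=\exp(2\pi iz)$, and let
\[
S(z):=\sum_{n\ge1}\spt(n)\,q^{n-\frac1{24}},\qquad
N(z):=\int_{-\overline z}^{i\infty}\frac{\eta(w)\,d w}{(-i(w+z))^{3/2}},
\]
where $\eta(z)=\sum_{r\ge1}\chi_{12}(r)q^{r^2/24}$ is Dedekind's function and
$\chi_{12}=\leg{12}{\cdot}$. Let $E_k$ be the Eisenstein series with constant
term $1$. We say that a function $f$, holomorphic or not, \emph{has weight} $k$ if
\[
(f\mid_k\gamma)(z):=(cz+d)^{-k}f(\gamma z)=f(z)
\qquad\text{for all }\gamma=\mat abcd\in\Gamma(1)=SL_2(\Z).
\]
The link between $\spt(n)$ and modular forms is the following transformation
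law. For this formulation see \cite[\S1]{AA} and \cite[\S3]{ABL}.

\begin{theorem}[Bringmann \cite{Br}]\label{thm:B}
There is a constant $\kappa$ such that $\eta\,(12S+\kappa N)-E_2$ has weight $2$.
\end{theorem}

Throughout, $\ell\ge5$ is prime and $s_\ell:=(\ell^2-1)/24$. Define
\begin{align}\label{eq:e}
e_\ell(n):={}&\spt(\ell^2n-s_\ell)+\chi_{12}(\ell)\leg{1-24n}{\ell}\spt(n)
+\ell\,\spt\Bigl(\frac{n+s_\ell}{\ell^2}\Bigr)\\
&-\chi_{12}(\ell)(1+\ell)\spt(n).\nonumber
\end{align}
Divisibility of $e_\ell(n)$ by $3$ was observed by Garvan and treated by Folsom
and Ono \cite{FO}. Ono \cite{On} showed that $N$ is a Hecke eigenfunction and
deduced congruences for $\spt(n)$ modulo $\ell$. These were extended to powers
of $\ell$ in \cite{ABL} and explained by exact Hecke relations in \cite{AK}.
Building on Ono's work, Garvan proved the theorem that concerns us here.

\begin{theorem}[Garvan {\cite[Theorem 1.3]{Ga}}]\label{thm:main}
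Let $\ell\ge5$ be prime and let $n$ be an integer.
\begin{enumerate}
\item[(i)] We have $e_\ell(n)\equiv0\pmod{72}$.
\item[(ii)] If $t\in\{5,7,13\}$ and $t\ne\ell$, then $e_\ell(n)\equiv0\pmod t$.
\end{enumerate}
\end{theorem}

Since $32760=72\cdot5\cdot7\cdot13$, the two parts together are equivalent to
\begin{equation}\label{eq:goal}
\ell\,e_\ell(n)\equiv0\pmod{32760},
\end{equation}
and this is what we prove.

Garvan's proof is the only earlier one known to us. It uses theorems of Ono and
Atkin on Hecke operators of weights $\frac32$ and $-\frac12$, and an explicit
formula for the Hecke image of the derivative of $1/\eta$. That formula is then
reduced separately modulo $65520$, $32$ and $27$, each time with a different
pair of congruences for Eisenstein series. Garvan and Jennings-Shaffer
\cite{GJ} carried the same method to higher powers of $2$ for certain $\ell$.
We do not treat that refinement, or the separate Atkin-type result
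\cite[Theorem 1.6]{Ga}.

Our observation is that the Hecke image need not be computed, because the
divisibility holds for a general reason. \emph{Every} weakly holomorphic
quasimodular form of weight $2$ and depth at most $1$ on $\Gamma(1)$ whose
expansion lies in $q\Z[[q]]$ is divisible by $393120=12\cdot32760$
(Proposition~\ref{prop:div}). One of the congruences in \cite{Ga} is
$E_4^3-720\Delta\equiv1\pmod{65520}$. Differentiating it gains a factor $6$ in
the modulus, and the resulting congruence replaces all three reductions.

Several ingredients are borrowed. The form $E_4^3-720\Delta$ is the theta
series of the Leech lattice, and the divisibility of its derivative by $393120$
is a theorem of Nebe \cite[Appendix]{PN}, who also points to Koike \cite{Ko}
for the powers of $2$ and $3$. We give a short direct proof. The eigenvalue
calculation for $N$ is Ono's, and the idea of concluding from the order of
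vanishing at $i\infty$ is Garvan's.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. It uses
the standard fact that $T(\ell^2)$ preserves modularity, which we verify in
Section~\ref{sec:hecke} for completeness.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $D=q\frac{d}{dq}$, $\Delta=\eta^{24}=\sum\tau(n)q^n$, and
$j=E_4^3/\Delta=q^{-1}+744+\cdots$. Congruences are taken coefficientwise in
the ring $\Z((q))$ of Laurent series, in which $\Delta$ is a unit. Recall
(see \cite{Za}) that $D\Delta=E_2\Delta$ and that
\[
E_2^*:=E_2-\frac{3}{\pi y}
\]
has weight $2$. The weakly holomorphic modular forms of weights $0$ and $2$
with integer coefficients are the elements of $\Z[j]$ and $\Z[j]\,Dj$
respectively. Indeed, one removes the pole by subtracting integer multiples of
$j^n=q^{-n}+\cdots$ or of $j^nDj=-q^{-n-1}+\cdots$. The entire form that remains
is constant in weight $0$ and zero in weight $2$.

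\begin{lemma}[Nebe \cite{PN}]\label{lem:j}
We have $Dj\equiv(720-j)E_2\pmod{393120}$.
\end{lemma}

\begin{proof}
The form $\Theta:=(j-720)\Delta=1+O(q^2)$ is entire of weight $12$, so it equals
$E_{12}-\frac{65520}{691}\Delta$. Differentiating gives
\[
691\,\Delta\,\bigl(Dj+(j-720)E_2\bigr)=691\,D\Theta
=65520\sum_{n\ge1}n\bigl(\sigma_{11}(n)-\tau(n)\bigr)q^n .
\]
As $393120=6\cdot65520$ is prime to $691$, it suffices to show that
$n\tau(n)\equiv n\sigma_{11}(n)\pmod 6$. The Rankin--Cohen bracket
$20E_4\,D^2E_4-25(DE_4)^2=4800q+\cdots$ is a cusp form of weight $12$
\cite[\S5.2]{Za}, so it equals $4800\Delta$. This is the classical identity
\[
\Delta=E_4\sum_{n\ge1}n^2\sigma_3(n)q^n-300\Bigl(\sum_{n\ge1}n\sigma_3(n)q^n\Bigr)^2 .
\]
Modulo $6$ we have $E_4\equiv1$ and $a^3\equiv a$ for every integer $a$. Hence
$n\tau(n)\equiv n^3\sigma_3(n)\equiv n\sigma_{11}(n)\pmod6$.
\end{proof}

\begin{proposition}\label{prop:div}
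Suppose $F\in q\Z[[q]]$ and $g\in\Z((q))$ are holomorphic on the upper half
plane, and that $F-\frac{3}{\pi y}\,g$ has weight $2$. Then
$F\equiv0\pmod{393120}$.
\end{proposition}

\begin{proof}
The operator $y^2\,\partial/\partial\overline z$ lowers weights by $2$ and sends
$F-\frac3{\pi y}g$ to $\frac{3i}{2\pi}g$, so $g$ has weight $0$. It follows that
$F-gE_2=(F-\frac3{\pi y}g)-gE_2^*$ has weight $2$. Therefore
\begin{equation}\label{eq:PQ}
g=Q(j)\quad\text{and}\quad F=Q(j)E_2+P(j)\,Dj
\end{equation}
for some $P,Q\in\Z[X]$. By Lemma~\ref{lem:j},
\[
F\equiv R(j)\,E_2\pmod{393120},\qquad\text{where }R:=Q+(720-X)P .
\]
If the reduction of $R$ modulo $393120$ were nonzero, with leading term $cX^d$,
then the reduction of $F$ would begin with $cq^{-d}$, where $d\ge0$. This is
impossible since $F=O(q)$. So $R\equiv0$, and hence $F\equiv0$.
\end{proof}

The Hecke operator $T=T(\ell^2)$ of weight $\frac32$ acts on absolutely
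convergent series
\begin{equation}\label{eq:G}
G(z)=\sum_{m\equiv-1\ (\mathrm{mod}\ 24)}c(m,y)\,q^{m/24}
\end{equation}
by replacing $c(m,y)$ with
\begin{equation}\label{eq:T}
c(\ell^2m,\,y/\ell^2)+\chi_{12}(\ell)\leg{-m}{\ell}c(m,y)+\ell\,c(m/\ell^2,\,\ell^2y).
\end{equation}
The last term is zero unless $\ell^2\mid m$. We need the following standard
property, proved in Section~\ref{sec:hecke}.

\begin{lemma}\label{lem:T}
If $\eta\,G$ has weight $2$, then so does $\eta\,(G\mid T)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
\widehat S:=12S-\frac{3}{\pi y\,\eta}+\kappa N,\qquad
H:=\ell\,\bigl(T-\chi_{12}(\ell)(1+\ell)\bigr).
\]
Adding $E_2^*$ to the function in Theorem~\ref{thm:B} shows that
$\eta\,\widehat S$ has weight $2$. By Lemma~\ref{lem:T}, so does
$\eta\,(\widehat S\mid H)$. We apply $H$ to the three terms of $\widehat S$.

First, taking $m=24n-1$ in \eqref{eq:T} and comparing with \eqref{eq:e} gives
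\begin{equation}\label{eq:F}
F:=\eta\,(12S\mid H)=12\,\ell\prod_{k\ge1}(1-q^k)\sum_{n}e_\ell(n)\,q^n .
\end{equation}
This lies in $q\Z[[q]]$, because $S$, and hence $S\mid H$, involves only
positive $m$.

Second, the coefficients of $1/(y\eta)$ are integer multiples of $1/y$ and
vanish for $m<-1$. The only denominator introduced by \eqref{eq:T} is a single
$\ell$ in the last term, and the factor $\ell$ in $H$ clears it. Thus
$\eta\,\bigl(\frac1{y\eta}\mid H\bigr)=g/y$ for a holomorphic $g\in\Z((q))$.

Third, termwise integration gives
\[
N(z)=\sum_{r\ge1}\chi_{12}(r)\,r\,\beta(r^2y)\,q^{-r^2/24},\qquad
\beta(y):=i\int_{2y}^\infty e^{-\pi v/12}\,v^{-3/2}\,dv .
\]
For $m=-r^2$ the three terms of \eqref{eq:T} are $\chi_{12}(\ell)c(m,y)$ times
$\ell,1,0$ respectively if $\ell\nmid r$, and times $\ell,0,1$ if $\ell\mid r$.
For all other $m$ they vanish. Hence $N\mid H=0$.

We conclude that $\eta\,(\widehat S\mid H)=F-\frac3{\pi y}g$. By
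Proposition~\ref{prop:div}, $F\equiv0\pmod{12\cdot32760}$. Dividing
\eqref{eq:F} by $12$ and by the unit $\prod(1-q^k)$ gives \eqref{eq:goal}.
\end{proof}

The case $\ell=5$ shows where the modulus comes from. Here $g=q^{-1}+O(1)$, and
the condition $F=O(q)$ forces $Q=X-720$ and $P=1$ in \eqref{eq:PQ}. So
\[
60\prod_{k\ge1}(1-q^k)\sum_{n\ge1}e_5(n)q^n=Dj+(j-720)E_2=393120\,q+\cdots,
\]
in agreement with $e_5(1)=\spt(24)+7\spt(1)=6545+7=6552$. Thus
Lemma~\ref{lem:j} is exactly the case $\ell=5$ of the theorem, and the modulus
in \eqref{eq:goal} is the largest one valid for all $\ell$ and $n$.

\section{Proof of Lemma \ref{lem:T}}\label{sec:hecke}

This is the usual trace calculation, of the kind made by Atkin \cite{At} for
$1/\eta$. We include it to make clear that $G$ need not be holomorphic.

We use three textbook properties of $\eta$. The first is
$\eta(-1/z)=\sqrt{-iz}\,\eta(z)$. The second is that $\eta(z)/\eta(\ell^2z)$ is
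invariant under $\Gamma_0(\ell^2)$ \cite[Theorem 1.64]{Web}. The third is the
special case
\begin{equation}\label{eq:eta}
\eta(\gamma z)=\leg cd e^{\pi i(d-1)/4}(cz+d)^{1/2}\eta(z)
\end{equation}
of \cite[Chapter 4, Theorem 2]{Kn}, valid for $\gamma=\mat abcd\in\Gamma(1)$
with $c,d>0$ and $b\equiv c\equiv0\pmod{24}$.

Let $f=\eta\,G$. The function
\[
h(z):=\frac{\eta(z)}{\eta(\ell^2z)}\,f(\ell^2z)=\eta(z)\,G(\ell^2z)
\]
satisfies $h\mid_2\gamma=h$ for $\gamma\in\Gamma_0(\ell^2)$. Hence
$\ell\sum_\gamma h\mid_2\gamma$, summed over
$\Gamma_0(\ell^2)\backslash\Gamma(1)$, has weight $2$. We show that it equals
$\eta\,(G\mid T)$. As coset representatives we take
\[
I,\qquad \mat0{-1}1{24u}\quad(u\bmod\ell^2),\qquad
\mat10{a\ell}1\quad(a\bmod\ell,\ \ell\nmid a),
\]
with each $a$ chosen to be a positive multiple of $24$.

The identity matrix gives the third term of \eqref{eq:T}. For the second
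family, the inversion formulas for $\eta$ and $f$ give
\[
\ell\,h\mid_2\mat0{-1}1{24u}=\ell^{-2}\,\eta(z)\,G\Bigl(\frac{z+24u}{\ell^2}\Bigr),
\]
and summing over $u$ gives the first term of \eqref{eq:T}.

Finally let $\gamma=\mat10{a\ell}1$. Choose integers $u<0$ and $d>0$ with
$24au+\ell d=1$, and put $w=z+24u/\ell$. Then
\[
\ell^2\cdot\gamma z=\mat{\ell}{-24u}{a}{d}w,\qquad aw+d=\frac{a\ell z+1}{\ell}.
\]
Since $\ell d\equiv1\pmod{24a}$ and $24au\equiv1\pmod\ell$, we have
$d\equiv\ell\pmod 8$ and $\leg ad=\leg a\ell=\leg{24u}\ell$. Applying
\eqref{eq:eta} to both matrices, we obtain
\[
\ell\,h\mid_2\gamma
=\ell^{-1/2}e^{-\pi i(\ell-1)/4}\leg{24u}{\ell}\,\eta(z)\,G\Bigl(z+\frac{24u}{\ell}\Bigr).
\]
As $a$ runs over the nonzero residues modulo $\ell$, so does $u$. Gauss's
evaluation
\[
\sum_{u\bmod\ell}\leg u\ell e^{2\pi imu/\ell}=\leg{-2m}{\ell}e^{\pi i(\ell-1)/4}\sqrt\ell
\]
shows that summing over this family multiplies $c(m,y)$ in \eqref{eq:G} by
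$\leg{-48m}{\ell}=\chi_{12}(\ell)\leg{-m}{\ell}$. This is the middle term of
\eqref{eq:T}. \qed

\end{document}
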